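\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\ee}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bK}{\mathbb K}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U_\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\rightrightarrows}

\begin{document}

\title[Colloidal homogenisation beyond decoupling]{Colloidal Homogenisation of Nematic Flows beyond Decoupling:\\ a Darcy Law with Director-Dependent Permeability}
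\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We homogenise a Stokes equation coupled to a transported Ginzburg--Landau flow in a domain perforated by $\ee$-periodic colloidal particles. De Anna, Schl\"omerkemper and Zarnescu showed that in two dimensions, for unit viscosity and forces of size $1/\ee$, velocity and director decouple in the limit. We determine the limit in two and three dimensions, for finite-energy data, for all viscosities $\mu_\ee\gtrsim\ee^2$ and all forces of size at most $\mu_\ee/\ee^2$. At the ends of this range the coupling survives, and for $\mu_\ee\sim\ee^2$ the permeability in Darcy's law becomes a function of the gradient of the director. The gradient of the director always converges strongly up to correctors. In two dimensions so does the velocity, because of a planar inequality which makes the effective system uniformly parabolic. As long as the effective solution is smooth, we obtain the optimal convergence rate $\sqrt\ee$.
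\end{abstract}

\maketitle

\section{Introduction}

\noindent
A nematic liquid crystal that flows through an array of colloidal particles is slowed down by the particles and pushed by its own elastic distortions. Which of these effects remain visible when the particles become small and numerous? De Anna, Schl\"omerkemper and Zarnescu \cite{DSZ} addressed this question for a simplified Ericksen--Leslie model of the type introduced in \cite{LL}. We study the same model, which we write in the perforated domain $\Omega_\ee\subset\RR^n$ as
\begin{alignat}{2}
-\ee^2\Delta u_\ee+\nabla p_\ee&=-\beta_\ee(\nabla d_\ee)^Th_\ee+F_\ee-\ee^2\Delta H_\ee,\quad \Div u_\ee=0\qquad&&(0,T)\times\Omega_\ee,\label{stokes}\\
\partial_td_\ee+\alpha_\ee u_\ee\cdot\nabla d_\ee&=h_\ee,\qquad h_\ee:=\Delta d_\ee-f(d_\ee)&&(0,T)\times\Omega_\ee,\label{dir}\\
u_\ee&=0,\qquad\partial_\nu d_\ee=0&&(0,T)\times\partial\Omega_\ee.\label{bc}
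\end{alignat}
Here $f(d)=(|d|^2-1)d$ is the gradient of $W(d)=(|d|^2-1)^2/4$, and $h_\ee$ is the molecular field.

The parameters $\alpha_\ee,\beta_\ee>0$ record the scaling. Suppose that the physical velocity $v$ solves $-\mu_\ee\Delta v+\nabla q=-(\nabla d)^T\Delta d+\mathrm f_\ee$. Writing $v=\alpha_\ee u_\ee$, we obtain \eqref{stokes} with
\[
\alpha_\ee\beta_\ee=\ee^2/\mu_\ee,\qquad p_\ee=\beta_\ee(q+W(d)),\qquad F_\ee-\ee^2\Delta H_\ee=\beta_\ee\mathrm f_\ee .
\]
The main theorem of \cite{DSZ} concerns $n=2$ and $\alpha_\ee=\beta_\ee=\ee$. It states that the solutions converge weakly to those of a Darcy law and of a gradient flow, which do not interact. We treat $n\in\{2,3\}$ and arbitrary parameters with $(\alpha_\ee,\beta_\ee)\to(\alpha,\beta)\in[0,\infty)^2$, with no relation between $\alpha_\ee$, $\beta_\ee$ and $\ee$. The limit is System \eqref{darcy}--\eqref{limd} below. It is decoupled only at the corner $\alpha=\beta=0$.

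\subsection{Static colloids and Newtonian flows}
Most of the homogenisation theory of nematic colloids concerns equilibria. We mention Berlyand, Cioranescu and Golovaty \cite{BCG} for a director model and Canevari and Zarnescu \cite{CZ} for the Landau--de Gennes model. For Newtonian fluids, Darcy's law was justified by Tartar \cite{Ta}. Allaire \cite{Al91} considered smaller obstacles and Mikeli\'c \cite{Mi} time-dependent flows. The sharp rate $\sqrt\ee$ for the Stokes equations in a bounded domain is due to Shen \cite{Sh}; see also \cite{Lo}.

\subsection{Homogenisation of complex fluids}
Apart from \cite{DSZ}, the closest work known to us is by Oschmann and Sauer \cite{OS}. They prove qualitative and quantitative Darcy limits for an Oldroyd-type fluid, in regimes where the elastic stress disappears. Stokes--Cahn--Hilliard flows in porous media are upscaled in \cite{SPPK,BM}, and coupled Navier--Stokes--Cahn--Hilliard limits for dilute obstacles are obtained in \cite{LPW,PW}. For Cahn--Hilliard dynamics the dissipation involves the gradient of the chemical potential. In our problem it controls $h_\ee$ only in $L^2$, and the oscillations of $h_\ee$ change the limit.

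\subsection{Challenges and contributions}
When $\alpha\beta>0$, the fluid crosses the distortions which each particle creates in $\nabla d_\ee$. The molecular field therefore oscillates at order one and acts as a friction inside the pores, in a way reminiscent of Helfrich's permeation \cite{He}. The Stokes cell problem is replaced by one of Brinkman type, whose coefficients depend on $\nabla d$.

When $\alpha_\ee\ll\beta_\ee$, the energy does not bound $u_\ee$, and it bounds the elastic force only in $L^1$ in space. This happens already for unit viscosity and no external force. We recover an $L^2$-bound for positive times by comparing $d_\ee$ with a director which is not transported.

Strong convergence of the velocity is deduced from an energy identity for the limit system. For $\alpha\beta>0$ the natural bounds do not justify this identity, since they control only a combination of $\partial_td$ and $u\cdot\nabla d$. We prove that in the plane the pore-scale dissipation controls the two terms separately (Proposition~\ref{prop:planar}).

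Several of our tools are borrowed. We use periodic unfolding and two-scale convergence \cite{Al92,CDDGZ}, and Tartar's restriction operator. The relative energy method has been applied to nematic flows in \cite{EL} and to Darcy limits in \cite{HNO,OS}. The idea of cutting off a vector potential near $\partial\Omega$ is taken from \cite{HNO}.

\subsection*{Structure of the paper}
Section~\ref{sec:main} contains the statements and Section~\ref{sec:tools} the standard tools. Section~\ref{sec:cell} studies the cell problem, and Section~\ref{sec:rel} gives the uniform estimates. We pass to the limit in Sections~\ref{sec:dir} and~\ref{sec:darcy}. Sections~\ref{sec:strong} and~\ref{sec:rate} deal with strong convergence and rates. Smooth effective solutions are constructed in the Appendix.

\section{Main results}\label{sec:main}

\noindent
Let $n\in\{2,3\}$, let $\Omega\subset\RR^n$ be a smooth bounded domain and $Y=[-\frac12,\frac12]^n$. The particle $\cT\subset\mathring Y$ is the closure of a smooth domain, and $Y^*=Y\setminus\cT$ is connected. We set $\theta=|Y^*|$ and $\av g=\int_{Y^*}g\,dy$. A cell $\ee(k+Y)$, $k\in\ZZ^n$, is called interior if it lies in $\Omega$. The domain $\Omega_\ee$ is obtained from $\Omega$ by removing $\ee(k+\cT)$ from each interior cell, and $\Lambda_\ee$ is the part of $\Omega$ not covered by interior cells.

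We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega_\ee)$, and $\tilde g$ for the extension by zero. Further, $Q_\tau=(\tau,T)\times\Omega$, $Q=Q_0$, and $L^2_\sigma$ is the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^n$. We put
\begin{gather*}
V_\ee=\{v\in H_0^1(\Omega_\ee)^n:\Div v=0\},\qquad H^2_N=\{d\in H^2(\Omega_\ee)^n:\partial_\nu d=0\},\\
E_\ee(d)=\int_{\Omega_\ee}\tfrac12|\nabla d|^2+W(d),\qquad \ell_\ee(v)=(F_\ee,v)+\ee^2(\nabla H_\ee,\nabla v).
\end{gather*}
A \emph{Leray solution} is a weak solution of \eqref{stokes}--\eqref{bc} with $d_\ee(0)=d_{\ee,\rm in}$, $|d_\ee|\le1$, $u_\ee\in L^2(0,T;V_\ee)$ and $d_\ee\in L^\infty(0,T;H^1(\Omega_\ee))\cap L^2(0,T;H^2_N)$, such that
\begin{equation}\label{energy}
\beta_\ee E_\ee(d_\ee(t))+\int_s^t\big(\alpha_\ee\|\ee\nabla u_\ee\|^2+\beta_\ee\|h_\ee\|^2\big)\le\beta_\ee E_\ee(d_\ee(s))+\alpha_\ee\int_s^t\ell_\ee(u_\ee)
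\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\in[s,T]$. Such solutions are provided by the Galerkin scheme of \cite{LL}; cf.\ \cite{DSZ}. Our results hold for every choice of them. We extend $p_\ee$ into each particle by its mean over the fluid part of the same cell. The result is called $P_\ee$ and normalised by $\int_\Omega P_\ee\,dx=0$.

The unfolding of a function $g$ on $\Omega_\ee$ is $\cU g(x,y)=g(\ee k+\ee y)$ for $x$ in the interior cell $\ee(k+Y)$ and $y\in Y^*$. It is zero for $x\in\Lambda_\ee$. We write $g_\ee\sto g$ on a time interval $I$ for strong two-scale convergence:
\[
\|\cU g_\ee-g\|_{L^2(I\times\Omega\times Y^*)}+\|g_\ee\|_{L^2(I\times\Lambda_\ee)}\to0 .
\]
This is equivalent to the weak convergence of $\cU g_\ee$ together with the convergence of the $L^2$-norms of $g_\ee$ to that of $g$. Our assumptions are the following.
\begin{enumerate}
\item[(A1)] $\alpha_\ee\to\alpha\in[0,\infty)$ and $\beta_\ee\to\beta\in[0,\infty)$.
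\item[(A2)] $|d_{\ee,\rm in}|\le1$, $\|\nabla d_{\ee,\rm in}\|\le C$, and $\tilde d_{\ee,\rm in}\to\theta d_{\rm in}$ weakly-$*$ in $L^\infty(\Omega)$.
\item[(A3)] $F_\ee\to F$ in $L^2(Q)$. Moreover $H_\ee\in L^2(0,T;H^1_0(\Omega_\ee))$, $\ee\nabla H_\ee$ is bounded in $L^2$, and $\cU(\ee\nabla H_\ee)\wto Z$ in $L^2(Q\times Y^*)$.
\end{enumerate}
The last convergence always holds along a subsequence.

We next define the effective coefficients. Let $\psi_i=y_i+\chi_i$, with $\chi_i$ periodic, be harmonic outside the particles with $\partial_\nu\psi_i=0$ on $\partial\cT$. Set $\psi_\xi=\sum_i\xi_i\psi_i$ and $\bA_{ij}=\av{\nabla\psi_i\cdot\nabla\psi_j}=\av{\partial_i\psi_j}$. The matrix $\bA$ is positive definite. Let $V$ be the space of periodic solenoidal $H^1$ fields that vanish on $\cT$. For a symmetric matrix $M\ge0$ put
\[
a_M(v,w)=\av{\nabla v:\nabla w}+\sum_{i,j}M_{ij}\av{(v\cdot\nabla\psi_i)(w\cdot\nabla\psi_j)} .
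\]
Define $\omega^i_M\in V$ and the permeability $\bK(M)$ by
\begin{equation}\label{K}
a_M(\omega^i_M,w)=\av{w_i}\quad\text{for all }w\in V,\qquad \bK(M)_{ij}=a_M(\omega_M^i,\omega_M^j).
\end{equation}
The classical permeability is $\bB=\bK(0)$. With $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$ and
\[
M=\alpha\beta\,\nabla d\odot\nabla d,\qquad G_i=\av{Z:\nabla_y\omega^i_M},
\]
the effective system in $Q$ reads
\begin{alignat}{2}
u&=\bK(M)\big(F-\nabla P-\beta(\nabla d)^T\partial_td\big)+G,\qquad&&\Div u=0,\quad u\cdot\nu|_{\partial\Omega}=0,\label{darcy}\\
\theta\partial_td+\alpha u\cdot\nabla d&=\Div(\bA\nabla d)-\theta f(d),&&\nu\cdot\bA\nabla d|_{\partial\Omega}=0,\quad d(0)=d_{\rm in}.\label{limd}
\end{alignat}
Its energy is $E(d)=\int_\Omega\frac12\bA\nabla d:\nabla d+\theta W(d)$. A \emph{weak solution} satisfies Darcy's law a.e.\ and \eqref{limd} weakly, with $|d|\le1$, $\int_\Omega P\,dx=0$ and, for every $\tau>0$,
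\begin{gather*}
d\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad \beta\partial_td\in L^1(Q),\qquad\alpha u\in L^2(Q),\\
u\in L^2(\tau,T;L^2_\sigma),\qquad P\in L^1(\tau,T;W^{1,1}(\Omega)).
\end{gather*}
To a weak solution we attach three profiles depending on $(t,x,y)$. The first is the field $u_0(t,x,\cdot)\in V$ given by
\begin{equation}\label{u0}
a_M(u_0,w)=\big(F-\nabla P-\beta(\nabla d)^T\partial_td\big)\cdot\av w+\av{Z:\nabla w}\qquad\text{for all }w\in V .
\end{equation}
Taking $w=\omega^i_M$, we see that Darcy's law says exactly $u=\av{u_0}$. The other two are
\[
\Xi=\sum_j\partial_jd\otimes\nabla\psi_j,\qquad h_0=\partial_td+\alpha\,\Xi u_0 .
\]

\begin{theorem}\label{thm:main}
Let $n\in\{2,3\}$, assume (A1)--(A3), and let $(u_\ee,d_\ee)$ be Leray solutions. Every sequence $\ee\to0$ has a subsequence along which, for a weak solution $(u,P,d)$ of \eqref{darcy}--\eqref{limd} and every $\tau>0$:
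\begin{enumerate}[(i)]
\item $\tilde u_\ee\wto u$ in $L^2(Q_\tau)$, and $\cU u_\ee\wto u_0$ in $L^2(Q_\tau;H^1(Y^*))$;
\item $P_\ee\wto P$ in $L^2(\tau,T;L^p(\Omega))$ for $1\le p<n/(n-1)$;
\item $\sup_{[0,T]}\|d_\ee-d\|\to0$, and $\nabla d_\ee\sto\Xi$ on $(0,T)$.
\end{enumerate}
If $\beta_\ee/\alpha_\ee$ is bounded, one may take $\tau=0$. If $\alpha\beta=0$, the weak solution is unique and the whole family converges.
\end{theorem}

\begin{theorem}\label{thm:strong}
Assume in addition that $\ee\nabla H_\ee\sto Z$ on $(0,T)$, and that $n=2$ or $\alpha\beta=0$. Then, along the same subsequence,
\[
u_\ee\sto u_0\quad\text{and}\quad\ee\nabla u_\ee\sto\nabla_yu_0\qquad\text{on }(\tau,T),\text{ for every }\tau>0 .
\]
One may take $\tau=0$ if $\beta_\ee/\alpha_\ee$ is bounded and $E_\ee(d_{\ee,\rm in})\to E(d_{\rm in})$.

If $n=2$ and $\alpha\beta>0$, then moreover $h_\ee\sto h_0$ on $(\tau,T)$ for $\tau>0$, $d\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$, and for $0\le s\le t\le T$
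\begin{equation}\label{identity}
\beta E(d(t))+\int_s^t\!\!\int_\Omega\av{\alpha|\nabla_yu_0|^2+\beta|h_0|^2}=\beta E(d(s))+\alpha\int_s^t\!\!\int_\Omega\big(F\cdot u+\av{Z:\nabla_yu_0}\big).
\end{equation}
\end{theorem}

For a profile $g$ we write $g^\ee(t,x)=g(t,x,x/\ee)$. Profiles defined only for $y\in Y^*$ are first extended by zero to $\cT$.

\begin{theorem}\label{thm:rate}
Let $n\in\{2,3\}$ and assume (A1)--(A3) with $H_\ee=0$. Suppose that \eqref{darcy}--\eqref{limd} has a solution $(u,P,d)$ that is smooth on $\overline Q$, and set
\[
\rho_\ee=|\alpha_\ee-\alpha|+|\beta_\ee-\beta|+\|F_\ee-F\|_{L^2(Q)}+\|d_{\ee,\rm in}-d_{\rm in}\|+\|\nabla d_{\ee,\rm in}-\Xi^\ee(0)\| .
\]
For any Leray solution, the errors
\begin{align*}
e_\ee^{u}&=\int_0^T\big(\|u_\ee-u_0^\ee\|^2+\|\ee\nabla u_\ee-(\nabla_yu_0)^\ee\|^2\big),\\
e_\ee^{d}&=\sup_{[0,T]}\big(\|d_\ee-d\|^2+\|\nabla d_\ee-\Xi^\ee\|^2\big)+\int_0^T\|h_\ee-h_0^\ee\|^2
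\end{align*}
satisfy
\begin{equation}\label{rate}
\alpha_\ee e^u_\ee+\beta_\ee e_\ee^d\le C(\alpha_\ee+\beta_\ee)(\ee+\rho_\ee^2).
\end{equation}
Conversely, if $u(t,x)\neq0$ for some $t$ and some $x\in\partial\Omega$ of non-zero Gauss curvature, then $e^u_\ee\ge c\,\ee$ for some $c>0$ and all small $\ee$. If $\rho_\ee\to0$ or $n=2$, the whole family converges to $(u,P,d)$ in the sense of Theorem~\ref{thm:main}.
\end{theorem}

\begin{remark}[Comparison with \cite{DSZ}]
For $n=2$ and $\alpha_\ee=\beta_\ee=\ee$, Theorem~\ref{thm:main} gives the main theorem of \cite{DSZ}, with strong instead of weak convergence of the director. In \cite{DSZ} the contribution of $H_\ee$ is its weak limit $H$. This agrees with our formula if $\Div H_\ee=0$, since then $Z=\nabla_yH_0$ with $H_0(t,x,\cdot)\in V$ and $G=\av{H_0}=H$. The argument in \cite{DSZ} treats $H_\ee$ like $u_\ee$ and so uses this condition. Without it, $G_i$ contains the additional term $\av{\pi^i\Div_yH_0}$, where $\pi^i$ is the cell pressure.
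\end{remark}

\begin{remark}[The regimes]
Unit viscosity and a force of size $\ee^{-\gamma}$, $0\le\gamma\le2$, correspond to $\alpha_\ee=\ee^{2-\gamma}$ and $\beta_\ee=\ee^\gamma$. The decoupling found in \cite{DSZ} for $\gamma=1$ thus holds for $0<\gamma<2$. For $\gamma=2$ the flow transports the director. For $\gamma=0$, and for weaker forces, the director drives the flow. Both effects occur together when $\mu_\ee\sim\ee^2$, and Lemma~\ref{lem:J} shows that they cannot then be described by the classical permeability. Remark~\ref{rem:large} shows that Theorem~\ref{thm:main}(iii) can fail for unbounded $\alpha_\ee$.
\end{remark}

\begin{remark}[Smooth solutions]
For smooth compatible data, the solution required in Theorem~\ref{thm:rate} exists for a positive time, and for all times if $\alpha\beta=0$ (Proposition~\ref{prop:smooth}). The data $(d_{\rm in}+\ee\sum_j\chi_j(x/\ee)\partial_jd_{\rm in})/(1+C\ee)$, with $\chi_j$ extended smoothly to $\cT$, contribute $O(\sqrt\ee)$ to $\rho_\ee$. When $\alpha_\ee$ and $\beta_\ee$ are comparable and $\rho_\ee=O(\sqrt\ee)$, the rate is therefore $\sqrt\ee$, and it cannot be improved in general. This covers both the scaling of \cite{DSZ} and the fully coupled one.
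\end{remark}

\begin{remark}[What is not proved]
For $\alpha\beta>0$ we do not know whether weak solutions of the effective system are unique, so Theorem~\ref{thm:main} is stated along subsequences. If also $n=3$, we obtain strong convergence of the velocity only through Theorem~\ref{thm:rate}. Viscosities $\mu_\ee\ll\ee^2$ are not treated.
\end{remark}

\section{A preliminary toolbox}\label{sec:tools}

\noindent
Constants $C$ do not depend on $\ee$. We constantly use the Poincar\'e inequality $\|v\|\le C\|\ee\nabla v\|$ in $H^1_0(\Omega_\ee)$, see \cite{Ta}. The harmonic extension $\mathcal E_\ee$ into the particles is bounded from $H^1(\Omega_\ee)$ to $H^1(\Omega)$ uniformly in $\ee$, see \cite{CSJP}, and it preserves the bound $|d|\le1$.

Unfolding is multiplicative, preserves integrals over interior cells, and satisfies $\nabla_y\cU g=\cU(\ee\nabla g)$. We recall its compactness properties from \cite{Al92,CDDGZ}. Time is only a parameter in them, and they hold equally without it.

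\begin{lemma}\label{lem:unfold}
\begin{enumerate}[(a)]
\item If $g_\ee\to g$ in $L^2(Q)$, then $g_\ee\sto g$.
\item If $g_\ee\wto g$ in $L^2(0,T;H^1(\Omega))$, then along a subsequence $\cU\nabla g_\ee\wto\nabla g+\nabla_yg_1$, with $g_1\in L^2(Q;H^1_{\rm per}(Y^*))$.
\item If $v_\ee\in L^2(0,T;V_\ee)$ and $\ee\nabla v_\ee$ is bounded in $L^2$, then along a subsequence $\cU v_\ee\wto v_0$ in $L^2(Q;H^1(Y^*))$, where $v_0\in L^2(Q;V)$, and $\tilde v_\ee\wto\av{v_0}$ in $L^2(0,T;L^2_\sigma)$.
\end{enumerate}
\end{lemma}

We need the restriction operator of \cite{Ta,LA,Mi} in a cellwise form. Fix $q\in(n,\infty)$. For $\varphi\in W^{1,q}(Y)^n$, let $X\varphi\in W_0^{1,q}(Y)^n$ be a bounded linear extension of $\varphi|_\cT$. Let $\mathcal B$ be the Bogovskii operator of $Y^*$, and set
\[
\cR\varphi=\varphi-X\varphi+\mathcal B\Big(\Div X\varphi+\theta^{-1}\int_\cT\Div\varphi\Big).
\]
Then $\cR$ is bounded on $W^{1,q}(Y)^n$ and fixes the fields that vanish on $\cT$. Moreover $\cR\varphi=0$ on $\cT$, $\cR\varphi=\varphi$ on $\partial Y$, and $\Div\cR\varphi=\Div\varphi+\theta^{-1}\int_\cT\Div\varphi$ in $Y^*$. Applying the rescaled $\cR$ in every interior cell, and the identity in $\Lambda_\ee$, defines $\cR_\ee:W_0^{1,q}(\Omega)^n\to W_0^{1,q}(\Omega_\ee)^n$.

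\begin{lemma}\label{lem:restr}
The operator $\cR_\ee$ maps solenoidal fields to solenoidal fields, and
\[
\int_\Omega P_\ee\Div\varphi=\int_{\Omega_\ee}p_\ee\Div\cR_\ee\varphi,\qquad\|\cR_\ee\varphi\|_{L^\infty}+\|\ee\nabla\cR_\ee\varphi\|\le C_q\|\nabla\varphi\|_{L^q(\Omega)} .
\]
\end{lemma}
\begin{proof}
The first two claims follow from the formula for $\Div\cR\varphi$. On any cell, the rescaled $\varphi$ has $W^{1,q}(Y)$-norm at most $\|\varphi\|_{L^\infty}+\ee^{1-n/q}\|\nabla\varphi\|_{L^q(\Omega)}\le C\|\nabla\varphi\|_{L^q(\Omega)}$. It remains to use $W^{1,q}(Y)\subset L^\infty(Y)\cap H^1(Y)$.
\end{proof}

Finally, a bounded periodic solenoidal field $b$ on $\RR^n$ with mean $\bar b$ has a skew-symmetric periodic potential:
\begin{equation}\label{potential}
b-\bar b=\Div\Phi[b],\qquad\Phi[b]_{ij}=\partial_j\Delta^{-1}(b_i-\bar b_i)-\partial_i\Delta^{-1}(b_j-\bar b_j).
\end{equation}
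It belongs to $W^{1,4}(Y)\subset L^\infty(Y)$, and to $C^1$ if $b$ is Lipschitz.

\section{The cell problem and a planar inequality}\label{sec:cell}

\noindent
Since $\chi_i$ is periodic, every $w\in V$ satisfies
\begin{equation}\label{meanw}
\av{w\cdot\nabla\psi_\xi}=\xi\cdot\av w,\qquad\text{and hence}\qquad\av{\Xi w}=\av w\cdot\nabla d .
\end{equation}

\begin{lemma}\label{lem:J}
The matrix $\bK(M)$ is positive definite and smooth in $M$. The matrix $\bJ(M):=\bK(M)^{-1}-M/\theta$ satisfies $\bJ(M)\xi\cdot\xi\ge\bB^{-1}\xi\cdot\xi$, with strict inequality whenever $M\xi\ne0$.
\end{lemma}
\begin{proof}
For a constant vector $\xi$, the field $\cR\xi\in V$ has mean $\xi$. Hence the $\omega^i_M$ are linearly independent and $\bK(M)>0$. Smoothness holds because $a_M$ is coercive and affine in $M$. By \eqref{K},
\[
\bK(M)^{-1}\xi\cdot\xi=\min\{a_M(w,w):w\in V,\ \av w=\xi\}.
\]
Write $M=\sum_k\eta_k\otimes\eta_k$ and let $w$ be the minimiser. The same formula for $M=0$, the Cauchy--Schwarz inequality and \eqref{meanw} give
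\[
a_M(w,w)=\av{|\nabla w|^2}+\sum_k\av{(w\cdot\nabla\psi_{\eta_k})^2}\ge\bB^{-1}\xi\cdot\xi+\theta^{-1}\sum_k(\eta_k\cdot\xi)^2 .
\]
In case of equality each $w\cdot\nabla\psi_{\eta_k}$ is constant in $Y^*$. It is then zero, since $w=0$ on $\partial\cT$. By \eqref{meanw}, this gives $M\xi=0$.
\end{proof}

Put $\bar h=\Div(\bA\nabla d)-\theta f(d)$. If $G=0$, eliminating $\partial_td$ by means of \eqref{limd} turns Darcy's law into
\begin{equation}\label{darcyJ}
\bJ(M)u=F-\nabla P-\beta\theta^{-1}(\nabla d)^T\bar h .
\end{equation}
Replacing $h_\ee$ in \eqref{stokes} by its pore average $\bar h/\theta$ would lead to the same law with $\bB^{-1}$ in place of $\bJ(M)$. The difference $\bJ(M)-\bB^{-1}$ is thus the drag caused by the oscillations of $h_\ee$.

The next inequality says that a planar pore flow cannot carry the function $\psi_\xi$ at a uniform speed, even approximately.

\begin{prop}\label{prop:planar}
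Let $n=2$. There is a constant $C$, depending only on $\cT$, such that
\[
s^2\le C\av{(s+w\cdot\nabla\psi_\xi)^2}\qquad\text{for all }s\in\RR,\ \xi\in\RR^2,\ w\in V .
\]
\end{prop}
\begin{proof}
Absorbing $|\xi|$ into $w$, we may assume $|\xi|=1$. By compactness it suffices to prove the inequality uniformly near a given $\xi$. Let $\psi=\psi_\xi$, and consider $b=\nabla^\perp\psi$ in the fluid region $\RR^2\setminus(\cT+\ZZ^2)$. This field is periodic, smooth up to the boundary, solenoidal, irrotational and normal to the particles. Its circulation around each particle vanishes. Thus $b=\nabla\phi$, where $\phi$ is constant on the boundary of each particle, which is a single closed curve.

Let $X_t$ be the flow of a smooth periodic extension of $b$. Along a non-constant trajectory in the fluid, $\psi$ is constant and $\phi$ increases strictly. Hence a trajectory that leaves $\cT$ can next meet only a different particle.

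\emph{Part (a): some trajectories join two particles.} Let $\Gamma\subset\partial\cT$ be the open set where $b$ points strictly into the fluid. If $b$ vanished on all of $\partial\cT$, unique continuation would make $\psi$ constant. Since $b$ has zero flux through $\partial\cT$, it follows that $\emptyset\ne\Gamma\ne\partial\cT$. For $y\in\Gamma$, let $m(y)\in(0,\infty]$ be the first positive time at which $X_t(y)$ meets a particle. The map $(y,t)\mapsto X_t(y)$, $0<t<m(y)$, is injective modulo $\ZZ^2$ and has Jacobian $|b(y)|$. Therefore $\int_\Gamma m|b|\le\theta$, and $\Gamma_0=\{m<\infty\}$ is not empty. A trajectory meets a particle transversally, because $b$ is normal and non-zero there. So $\Gamma_0$ is open and $m$ is smooth on it.

\emph{Part (b): the travel time is not constant.} Let $I$ be a component of $\Gamma_0$ and $y_*\notin\Gamma_0$ an endpoint of $I$. Suppose that $m\equiv m_0$ on $I$. By continuity, $X_{m_0}(y_*)$ lies on a particle other than $\cT$. Hence $b(y_*)\neq0$, so $y_*\in\Gamma$ and $m(y_*)\le m_0$. This contradicts $y_*\notin\Gamma_0$.

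\emph{Part (c): a test function.} As $|\nabla\psi|=|b|>0$ on $I$ and $\nabla\psi$ is tangential, we can parametrise $I$ by $\sigma=\psi(y)$. Choose a compact interval $[\sigma_1,\sigma_2]$ on which $m$ is not constant, and $g\in C_c^\infty(\sigma_1,\sigma_2)$ with $\int g'm\,d\sigma=1$. Let $\mathcal O$ be the bounded region swept by the trajectories with $\sigma_1<\sigma<\sigma_2$ and $0<t<m$. Its area element is $d\sigma\,dt$, so $\int_{\mathcal O}g'(\psi)=1$. Its boundary consists of two arcs on particles and two arcs on which $\psi=\sigma_1$ and $\psi=\sigma_2$.

For $\xi'$ near $\xi$, the function $g(\psi_{\xi'})$ still vanishes on the last two arcs, and $\int_{\mathcal O}g'(\psi_{\xi'})\ge\frac12$. The divergence theorem gives $\int_{\mathcal O}w\cdot\nabla g(\psi_{\xi'})=0$ for $w\in V$. Consequently
\[
\frac{|s|}2\le\Big|\int_{\mathcal O}g'(\psi_{\xi'})(s+w\cdot\nabla\psi_{\xi'})\Big|\le C\av{(s+w\cdot\nabla\psi_{\xi'})^2}^{1/2},
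\]
since $\mathcal O$ meets finitely many cells.
\end{proof}

\section{Uniform estimates and a relative energy inequality}\label{sec:rel}

\noindent
Testing \eqref{dir} with $d_\ee$ gives
\begin{equation}\label{L2id}
\tfrac12\|d_\ee(t)\|^2+\int_0^t\|\nabla d_\ee\|^2=\tfrac12\|d_{\ee,\rm in}\|^2-\int_0^t(f(d_\ee),d_\ee).
\end{equation}
Together with \eqref{energy} and the Poincar\'e inequality, this yields
\begin{equation}\label{bounds}
\int_0^T\|\nabla d_\ee\|^2\le C,\qquad\beta_\ee\sup_{[0,T]}\|\nabla d_\ee\|^2+\int_0^T\big(\beta_\ee\|h_\ee\|^2+\alpha_\ee\|\ee\nabla u_\ee\|^2\big)\le C(\alpha_\ee+\beta_\ee).
\end{equation}
In particular $\alpha_\ee u_\ee$ and $\beta_\ee h_\ee$ are bounded in $L^2((0,T)\times\Omega_\ee)$. The first tends to zero if $\alpha=0$, and the second if $\beta=0$.

Set $L=\Delta-1$ and $f_1(d)=f(d)-d$, so that $h_\ee=Ld_\ee-f_1(d_\ee)$.

\begin{lemma}\label{lem:rel}
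Let $s$ be a time for which \eqref{energy} holds. Let $D\in C^1([s,T];H^2_N)$, and let $U\in L^2(s,T;V_\ee)$ and $N$ be bounded vector fields. Put $\delta=d_\ee-D$, $v=u_\ee-U$ and
\begin{gather*}
g=h_\ee-N-L\delta,\qquad R=\partial_tD+\alpha_\ee U\cdot\nabla D-N,\\
S(v)=\ee^2(\nabla U,\nabla v)+\beta_\ee(v\cdot\nabla D,N)-\ell_\ee(v).
\end{gather*}
If $g$ is bounded, then for $t\in[s,T]$
\begin{multline}\label{rel}
\frac{\beta_\ee}2\|\delta\|_{H^1}^2\Big|_s^t+\int_s^t\big(\beta_\ee\|L\delta\|^2+\alpha_\ee\|\ee\nabla v\|^2\big)\\
\le\int_s^t\Big\{\beta_\ee(\alpha_\ee U\cdot\nabla\delta+R-g,L\delta)-\alpha_\ee\beta_\ee\big[(v\cdot\nabla d_\ee,g)+(v\cdot\nabla\delta,N)\big]-\alpha_\ee S(v)\Big\}.
\end{multline}
\end{lemma}
\begin{proof}
Since $H^1\subset L^4$, we have $\partial_td_\ee\in L^1(0,T;L^2(\Omega_\ee))$. Testing \eqref{stokes} with $u_\ee$ shows that, at a.e.\ time,
\[
\alpha_\ee\|\ee\nabla u_\ee\|^2-\alpha_\ee\ell_\ee(u_\ee)+\beta_\ee\|h_\ee\|^2=\beta_\ee(h_\ee,\partial_td_\ee).
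\]
The function $E_\ee(d_\ee)-\frac12\|d_\ee\|^2_{H^1}$ has derivative $(f_1(d_\ee),\partial_td_\ee)$. Hence \eqref{energy} is equivalent to $\frac12\|d_\ee\|_{H^1}^2|_s^t\le-\int_s^t(\partial_td_\ee,Ld_\ee)$. The product $(d_\ee,D)_{H^1}=-(d_\ee,LD)$ is absolutely continuous, with derivative $-(\partial_td_\ee,LD)-(Ld_\ee,\partial_tD)$. Expanding the square, we get
\[
\tfrac12\|\delta\|^2_{H^1}\Big|_s^t\le-\int_s^t(\partial_t\delta,L\delta).
\]
At a.e.\ time, \eqref{dir} and the equation \eqref{stokes} tested with $v$ read
\begin{gather*}
\partial_t\delta=L\delta+g-R-\alpha_\ee U\cdot\nabla\delta-\alpha_\ee v\cdot\nabla d_\ee,\\
\|\ee\nabla v\|^2+\beta_\ee(v\cdot\nabla d_\ee,L\delta+g)+\beta_\ee(v\cdot\nabla\delta,N)+S(v)=0 .
\end{gather*}
We insert the first relation and use the second to eliminate $(v\cdot\nabla d_\ee,L\delta)$.
\end{proof}

\begin{prop}\label{prop:vel}
For every $\tau>0$ we have $\int_\tau^T\|\ee\nabla u_\ee\|^2\le C_\tau$. If $\beta_\ee/\alpha_\ee$ is bounded, this holds for $\tau=0$.
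\end{prop}
\begin{proof}
The second claim is contained in \eqref{bounds}. For the first, fix $\sigma\in[0,T)$. Let $D$ solve $\partial_tD=\Delta D-f(D)$ in $(\sigma,T]\times\Omega_\ee$, with $\partial_\nu D=0$ and $D(\sigma)=d_\ee(\sigma)$. Then $|D|\le1$ and $D$ is smooth for $t>\sigma$. We claim that
\begin{equation}\label{smoothing}
\|\partial_tD\|_{L^\infty((\sigma+r,T)\times\Omega_\ee)}+\|\partial^2_tD\|_{L^2((\sigma+r,T)\times\Omega_\ee)}\le C_r\qquad\text{for }r>0 .
\end{equation}
Indeed, $E_\ee(D)$ decreases and has a bounded time integral, as in \eqref{L2id}. Thus $\int_{\sigma+r}^T\|\partial_tD\|^2\le C/r$. The function $z=\partial_tD$ solves $\partial_tz-\Delta z=-f'(D)z$, whence $\partial_t|z|-\Delta|z|\le|z|$. Thanks to $\mathcal E_\ee$, the embedding $H^1(\Omega_\ee)\subset L^6(\Omega_\ee)$ is uniform in $\ee$. By \cite[Theorem 2.4.2]{Da}, it implies the uniform bound $\|e^{tL}\|_{L^2\to L^\infty}\le Ct^{-3/4}$ for the Neumann semigroup. This bounds $z$. The bound on $\partial_tz$ follows from the energy estimate for the heat equation, after a cut-off in time.

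Testing the equation for $\delta=d_\ee-D$ with $\delta$, and using $-(u_\ee\cdot\nabla d_\ee,\delta)=(u_\ee\cdot\nabla\delta,d_\ee)$, we find
\begin{equation}\label{deltaL2}
\sup_{[\sigma,T]}\|\delta\|^2+\int_\sigma^T\|\nabla\delta\|^2\le C\alpha_\ee^2\int_\sigma^T\|u_\ee\|^2 .
\end{equation}
Now apply Lemma~\ref{lem:rel} with $U=0$, $N=\partial_tD$ and $t=T$. Here $R=0$, and $g=f_1(D)-f_1(d_\ee)$ satisfies $|g|\le C|\delta|\le C$. We estimate $|(g,L\delta)|\le\|L\delta\|^2+C\|\delta\|^2$. Let $\zeta$ be smooth, non-decreasing and zero near $[0,\sigma]$. We multiply \eqref{rel} by $\zeta'(s)/\alpha_\ee$, integrate in $s$ and use \eqref{deltaL2}. The result is
\begin{equation}\label{weighted}
\int_0^T\zeta\|\ee\nabla u_\ee\|^2\le\int_0^T\zeta\big\{\ell_\ee(u_\ee)-\beta_\ee(u_\ee\cdot\nabla d_\ee,\partial_tD+g)\big\}+C_\zeta\,\alpha_\ee\beta_\ee\int_\sigma^T\|u_\ee\|^2 .
\end{equation}
Take $\sigma=0$ and $\zeta=1$ on $[\tau,T]$. The last term is bounded by \eqref{bounds}. By \eqref{bounds} and \eqref{smoothing}, the first integral on the right is at most $C_\zeta(\int\zeta\|\ee\nabla u_\ee\|^2)^{1/2}$. The claim follows.
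\end{proof}

\section{Homogenisation of the director equation}\label{sec:dir}

\noindent
By Proposition~\ref{prop:vel} and Lemma~\ref{lem:unfold}(c), we may pass to a subsequence along which Theorem~\ref{thm:main}(i) holds for some $V$-valued field $u_0$, with $u=\av{u_0}$. That $u_0$ solves \eqref{u0} is shown in the next section. By \eqref{bounds}, $\alpha_\ee\tilde u_\ee\wto\alpha u$ in $L^2(Q)$ in all cases.

\begin{prop}\label{prop:dir}
Along a further subsequence, Theorem~\ref{thm:main}(iii) holds and $d$ solves \eqref{limd}.
\end{prop}
\begin{proof}
\emph{Compactness.} For $\varphi\in C^1(\overline\Omega)^n$,
\begin{equation}\label{weakd}
\frac{d}{dt}(d_\ee,\varphi)=(\alpha_\ee u_\ee\cdot\nabla\varphi,d_\ee)-(\nabla d_\ee,\nabla\varphi)-(f(d_\ee),\varphi),
\end{equation}
so $(d_\ee,\varphi)$ is bounded in $H^1(0,T)$. The functions $\mathcal E_\ee d_\ee$ are bounded in $L^2(0,T;H^1(\Omega))$, and $\mathbf 1_{\Omega_\ee}\to\theta$ strongly in $H^1(\Omega)'$. Hence $(d_\ee,\varphi)-\theta\int_\Omega\mathcal E_\ee d_\ee\cdot\varphi\to0$ in $L^2(0,T)$. Expand $\mathcal E_\ee d_\ee$ in the Neumann eigenfunctions of $\Omega$. Each coefficient is precompact in $L^2(0,T)$, and the tails are uniformly small in $L^2(Q)$. Along a subsequence, therefore, $\mathcal E_\ee d_\ee\to d$ in $L^2(Q)$ and weakly in $L^2(0,T;H^1(\Omega))$. By the Arzel\`a--Ascoli theorem, $\tilde d_\ee(t_\ee)\wto\theta d(t)$ whenever $t_\ee\to t$. Similarly, (A2) gives $\mathcal E_\ee d_{\ee,\rm in}\to d_{\rm in}$ in $L^2(\Omega)$.

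\emph{The equation.} By Lemma~\ref{lem:unfold}(b), $\cU\nabla d_\ee\wto\nabla d+\nabla_yd_1$. Test \eqref{dir} with $\ee\varphi_1(t,x,x/\ee)$, where $\varphi_1$ is smooth, periodic in $y$ and compactly supported in $Q$. Since $\alpha_\ee u_\ee\cdot\nabla d_\ee$ is bounded in $L^1$, the limit is $\int_Q\av{(\nabla d+\nabla_yd_1):\nabla_y\varphi_1}=0$. This means $\nabla d+\nabla_yd_1=\Xi$. As $\av\Xi=\bA\nabla d$, the limit of \eqref{weakd} is \eqref{limd}.

\emph{Strong convergence.} Since $d$ is bounded and $\alpha u\in L^2(Q)$, we have $\partial_td\in L^2(0,T;H^1(\Omega)')$. Thus $d\in C([0,T];L^2(\Omega))$, and we may test \eqref{limd} with $d$. The transport term vanishes because $|d|^2\in H^1(\Omega)$ at a.e.\ time. Using $\av{|\Xi|^2}=\bA\nabla d:\nabla d$, we obtain
\[
\frac\theta2\int_\Omega|d(t)|^2+\int_0^t\!\!\int_\Omega\av{|\Xi|^2}=\frac\theta2\int_\Omega|d_{\rm in}|^2-\theta\int_0^t\!\!\int_\Omega f(d)\cdot d .
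\]
Compare this with \eqref{L2id} at times $t_\ee\to t$. The right-hand sides converge. Both terms on the left are lower semicontinuous, so each of them converges. The first gives $\|d_\ee(t_\ee)-d(t)\|\to0$, which is uniform convergence in time. The second, for $t_\ee=T$, gives $\nabla d_\ee\sto\Xi$.
\end{proof}

\section{The pressure and the Darcy law}\label{sec:darcy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The pressure.} Let $1<p<n/(n-1)$ and $q=p'>n$. Test \eqref{stokes} with $\cR_\ee\varphi$. Every function of zero mean in $L^q(\Omega)$ is the divergence of some $\varphi\in W_0^{1,q}(\Omega)^n$ of comparable norm. Lemma~\ref{lem:restr} thus gives, at a.e.\ time,
\begin{equation}\label{pressure}
\|P_\ee\|_{L^p(\Omega)}\le C_p\big(\|\ee\nabla u_\ee\|+\beta_\ee\|\nabla d_\ee\|\,\|h_\ee\|+\|F_\ee\|+\|\ee\nabla H_\ee\|\big).
\end{equation}
By \eqref{bounds}, the second term has $L^2(0,T)$-norm at most $C(\alpha_\ee+\beta_\ee)$. So $P_\ee$ is bounded in $L^2(\tau,T;L^p(\Omega))$ for the values of $\tau$ in Proposition~\ref{prop:vel}. Let $p_0$ be a weak limit of $\cU p_\ee$.

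\emph{The molecular field.} We claim that
\begin{equation}\label{hlimit}
\cU(\beta_\ee h_\ee)\wto\beta h_0\qquad\text{in }L^2(Q\times Y^*).
\end{equation}
For $\beta=0$ this follows from \eqref{bounds}. For $\beta>0$, $h_\ee$ is bounded in $L^2$, and
\[
\cU h_\ee=\partial_t\,\cU d_\ee+(\cU\nabla d_\ee)\,\cU(\alpha_\ee u_\ee).
\]
By Proposition~\ref{prop:dir}, the last product has one strongly and one weakly convergent factor in $L^2$. Hence $\cU h_\ee$ tends to $\partial_td+\alpha\Xi u_0$ in distributions. This proves \eqref{hlimit} and shows that $\beta\partial_td\in L^1(Q)$.

\emph{The cell equation.} Test \eqref{stokes} with $\varphi w^\ee$, where $\varphi\in C_c^\infty(Q)$ and $w$ is periodic, smooth outside the particles up to their boundary, and zero on $\partial\cT$. Multiplying by $\ee$ and passing to the limit, we get $\int_Q\varphi\av{p_0\Div w}=0$. Thus $p_0=P(t,x)$. The cell averages of $P_\ee$ are $\theta^{-1}\av{\cU p_\ee}$, so $P_\ee\wto P$, which is (ii).

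Now let $w$ be solenoidal as well. The elastic term is $\int_Q\av{\cU\varphi\,(\cU\nabla d_\ee)w\cdot\cU(\beta_\ee h_\ee)}$, again a pairing of a strongly and a weakly convergent sequence. We obtain
\begin{equation}\label{cell}
\av{\nabla_yu_0:\nabla w}+\av{\Xi w\cdot\beta h_0}=(F-\nabla P)\cdot\av w+\av{Z:\nabla w}
\end{equation}
in distributions on $Q$. Such fields $w$ are dense in $V$, since they include the eigenfunctions of the periodic Stokes operator. In particular their means span $\RR^n$. Hence $\nabla P\in L^1(Q_\tau)$, with
\begin{equation}\label{gradP}
|\nabla P|\le C(1+|\nabla d|)\big(|F|+\av{|Z|^2+|\nabla_yu_0|^2+|\beta h_0|^2}^{1/2}\big).
\end{equation}
By separability, for a.e.\ $(t,x)$ the identity \eqref{cell} holds for all $w\in V$. By the definition of $h_0$ and \eqref{meanw}, it is the same as \eqref{u0}. Since $u=\av{u_0}$, Darcy's law \eqref{darcy} follows.

\emph{Uniqueness for $\alpha\beta=0$.} Here $\bK(M)=\bB$ and $G\in L^2(Q)$ is given. If $\beta=0$, then $\nabla P\in L^2(Q_\tau)$, and the Lax--Milgram theorem determines $(u,P)$. The director is then unique, as one sees by testing the equation for the difference of two solutions with that difference. If $\alpha=0$, the director is unique in the same way, and it is smooth for $t>0$. Then again $\nabla P\in L^2(Q_\tau)$ for $\tau>0$, and $(u,P)$ is determined.
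\end{proof}

\begin{remark}\label{rem:large}
The boundedness of $\alpha_\ee$ cannot be dropped, even for unit viscosity. Let $\Omega$ and $\cT$ be discs centred at the origin, so that $\bA$ is scalar. Take $F_\ee=\bB^{-1}x^\perp$, $H_\ee=0$, $\beta_\ee=\ee^2/\alpha_\ee$, and a datum $d_{\rm in}$ which is not a function of $|x|$. For $\alpha_\ee\equiv j$ the limit is $u=x^\perp$ and $d^j(t,x)=d^0(t,e^{-ijt/\theta}x)$, where $d^0$ is the solution without transport. All $d^j$ have the same $L^2(Q)$-norm. They converge weakly to the angular average of $d^0$, whose norm is smaller. By a diagonal argument, if $\alpha_\ee\to\infty$ slowly enough, no subsequence of $d_\ee$ converges strongly.
\end{remark}

\section{Strong convergence of the velocity}\label{sec:strong}

\noindent
We first establish the energy identity in the plane. The pressure term is handled by Lipschitz truncation \cite{AF}, in the spirit of the results of \cite{IS} on Jacobians below the natural exponent.

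\begin{prop}\label{prop:identity}
Let $n=2$ and $\alpha\beta>0$. Every limit in Theorem~\ref{thm:main} satisfies \eqref{identity} and
\[
d\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\subset C([0,T];H^1(\Omega)).
\]
\end{prop}
\begin{proof}
We know that $h_0\in L^2(Q\times Y^*)$. By \eqref{meanw} and \eqref{limd}, $\av{h_0}=\bar h$, so $d\in L^2(0,T;H^2(\Omega))$ by elliptic regularity. Apply Proposition~\ref{prop:planar} to each component $d_k$, with $s=\partial_td_k$, $\xi=\nabla d_k$ and $w=\alpha u_0$. This gives
\[
|\partial_td|^2\le C\av{|h_0|^2}\qquad\text{a.e. in }Q .
\]
Hence $\partial_td\in L^2(Q)$, and the chain rule $\frac d{dt}E(d)=-\int_\Omega\bar h\cdot\partial_td$ holds. The choice $w=\alpha u_0$ in \eqref{cell} gives
\[
\av{\alpha|\nabla_yu_0|^2+\beta|h_0|^2}-\beta\bar h\cdot\partial_td=\alpha(F-\nabla P)\cdot u+\alpha\av{Z:\nabla_yu_0}.
\]
In particular $u\cdot\nabla P\in L^1(Q)$. It remains to show that $\int_\Omega u\cdot\nabla P=0$ at a.e.\ time.

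Fix a time at which $d\in H^2(\Omega)$, $u\in L^2_\sigma$, $u\cdot\nabla P\in L^1(\Omega)$, and the last factor in \eqref{gradP} lies in $L^2(\Omega)$. In two dimensions $\|\nabla d\|_{L^r}\le C\sqrt r\,\|d\|_{H^2}$ for $r\ge2$. H\"older's inequality therefore yields
\[
\|\nabla P\|_{L^{2-2\kappa}(\Omega)}\le C\kappa^{-1/2}\qquad\text{for }0<\kappa\le\tfrac14 .
\]
Extend $P$ to $\RR^2$ with the same bounds. The maximal function $\mathfrak m$ of $|\nabla P|$ obeys them too. For every $\lambda>0$ there is a $C\lambda$-Lipschitz function $P_\lambda$ equal to $P$ a.e.\ on $\{\mathfrak m\le\lambda\}$. Since $\int_\Omega u\cdot\nabla P_\lambda=0$,
\[
\Big|\int_{\Omega\cap\{\mathfrak m\le\lambda\}}u\cdot\nabla P\Big|\le C\lambda\int_{\Omega\cap\{\mathfrak m>\lambda\}}|u| .
\]
Suppose that $\int_\Omega u\cdot\nabla P\ne0$. Then the last integral is at least $c/\lambda$ for all $\lambda\ge\lambda_0$, with some $c,\lambda_0>0$. It follows that
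\[
\frac{c\lambda_0^{-\kappa}}\kappa\le\int_0^\infty\lambda^{-\kappa}\int_{\Omega\cap\{\mathfrak m>\lambda\}}|u|\,dx\,d\lambda=\frac1{1-\kappa}\int_\Omega|u|\,\mathfrak m^{1-\kappa}\le C\kappa^{-1/2},
\]
which is false for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
It suffices to treat $\ee\nabla u_\ee$. The convergence of $u_\ee$ then follows from the Poincar\'e inequalities in $Y^*$ and in a layer of width $2\ee$ along $\partial\Omega$. The additional assumption on $H_\ee$ allows us to pass to the limit in time integrals of $\ell_\ee(u_\ee)$. Also, for every $t$,
\begin{equation}\label{lsc}
\liminf E_\ee(d_\ee(t))\ge E(d(t)),
\end{equation}
by Lemma~\ref{lem:unfold}(b) at a fixed time and the inequality $\av{|\nabla d+\nabla_yd_1|^2}\ge\bA\nabla d:\nabla d$.

\emph{The case $n=2$, $\alpha\beta>0$.} By Theorem~\ref{thm:main}(iii), every subsequence has a further one along which $E_\ee(d_\ee(s))\to E(d(s))$ for a.e.\ $s$. Choose such an $s<\tau$ for which \eqref{energy} holds along the sequence. Compare \eqref{energy} with \eqref{identity} for $t=T$, and use \eqref{lsc}. We get
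\[
\limsup\int_s^T\big(\alpha\|\ee\nabla u_\ee\|^2+\beta\|h_\ee\|^2\big)\le\int_{Q_s}\av{\alpha|\nabla_yu_0|^2+\beta|h_0|^2}.
\]
Both weak convergences are therefore strong.

\emph{The case $\alpha\beta=0$.} We use \eqref{weighted} with $0<\sigma<\tau$ and $\zeta=1$ on $[\tau,T]$. Its last term tends to zero by Proposition~\ref{prop:vel}. If $\beta=0$, so does the elastic term.

If $\alpha=0$, then \eqref{deltaL2} shows that $g$ and $D-d$ tend to zero in $L^2((\sigma,T)\times\Omega_\ee)$. By \eqref{smoothing} and interpolation in time, $\partial_t(D-d)\to0$ in $L^2$ on the support of $\zeta$. Since $\partial_tD+g$ is bounded there, $(\nabla d_\ee)^T(\partial_tD+g)\sto\Xi^T\partial_td$ on that support. In both cases
\[
\limsup\int_0^T\zeta\|\ee\nabla u_\ee\|^2\le\int_Q\zeta\big\{(F-\beta(\nabla d)^T\partial_td)\cdot u+\av{Z:\nabla_yu_0}\big\}=\int_Q\zeta\av{|\nabla_yu_0|^2}.
\]
The equality is \eqref{u0} with $w=u_0$, because $\nabla P$ is square integrable on the support of $\zeta$.

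\emph{The initial time.} Under the assumptions stated for $\tau=0$, \eqref{energy} and \eqref{lsc} give
\[
\limsup\int_0^\tau\|\ee\nabla u_\ee\|^2\le C\big(E(d_{\rm in})-E(d(\tau))\big)_++C\int_0^\tau\!\!\int_\Omega\big(|F|^2+\av{|Z|^2}\big).
\]
The right-hand side vanishes as $\tau\to0$, since $E$ is lower semicontinuous in $L^2(\Omega)$.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

\noindent
Let $\Sigma_\ee$ be the layer of width $4\ee$ along $\partial\Omega$. Choose a smooth cut-off $\eta_\ee$ which vanishes within distance $2\ee$ of $\partial\Omega$, hence on $\Lambda_\ee$, equals one outside $\Sigma_\ee$, and satisfies $|\nabla^k\eta_\ee|\le C_k\ee^{-k}$. Bounded functions supported in $\Sigma_\ee$ are $O(\sqrt\ee)$ in $L^2$. We begin with a variant of the classical elliptic corrector estimate; cf.\ \cite{JKO}. Repeated indices are summed.

\begin{lemma}\label{lem:elliptic}
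Let $z\in C^2(\overline\Omega)$ satisfy $\nu\cdot\bA\nabla z=0$ on $\partial\Omega$, and let $k\in C^1(\overline\Omega;C(\overline{Y^*}))$ satisfy $\av k=\Div(\bA\nabla z)-\theta z$. The solution of $Lz_\ee=k^\ee$ in $\Omega_\ee$ with $\partial_\nu z_\ee=0$ obeys
\[
\|z_\ee-z\|+\|\nabla z_\ee-(\nabla\psi_j)^\ee\partial_jz\|\le C\sqrt\ee\,(\|z\|_{C^2}+\|k\|_{C^1}).
\]
\end{lemma}
\begin{proof}
Normalise the last factor to one. Let $z_1=z+\ee\chi_j(x/\ee)\partial_jz$, with $\chi_j$ extended smoothly. Then $z_1-z$ and $\nabla z_1-(\nabla\psi_j)^\ee\partial_jz$ are $O(\sqrt\ee)$ in $L^2(\Omega_\ee)$. Take $\varphi$ in the unit ball of $H^1(\Omega_\ee)$ and extend it by $\mathcal E_\ee$. We have
\[
(z_1-z_\ee,\varphi)_{H^1}=\int_\Omega\partial_jz\,(\nabla\psi_j)^\ee\cdot\nabla\varphi+\int_\Omega(z\mathbf 1_{Y^*}+k)^\ee\varphi+O(\sqrt\ee).
\]
By the Poincar\'e--Wirtinger inequality in each cell, the second integral is $\int_\Omega\Div(\bA\nabla z)\varphi+O(\sqrt\ee)$. The field $b_j=\mathbf 1_{Y^*}\nabla\psi_j$ is solenoidal with mean $\bA e_j$. With $\Phi_j=\Phi[b_j]$ from \eqref{potential},
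\[
(b_j^\ee-\bA e_j)\partial_jz=\Div(\ee\eta_\ee\Phi_j^\ee\partial_jz)+O(\sqrt\ee)\qquad\text{in }L^2(\Omega).
\]
The divergence on the right is orthogonal to gradients. So the first integral is $\int_\Omega\bA\nabla z\cdot\nabla\varphi+O(\sqrt\ee)$. The main terms cancel, and $\|z_1-z_\ee\|_{H^1}\le C\sqrt\ee$.
\end{proof}

From now on $(u,P,d)$ is the smooth solution of Theorem~\ref{thm:rate}. By regularity for the Stokes system, $\omega^i_M$ and its pressure are smooth in $(M,y)$ up to $\partial\cT$. Thus $u_0=\omega_M^i(\bK(M)^{-1}u)_i$, $\Xi$ and $h_0$ are smooth. Moreover \eqref{cell} takes the form
\begin{equation}\label{strongcell}
\Div_y\Theta=\beta\,\Xi^Th_0+\nabla P-F,\qquad\Theta=\nabla_yu_0-\pi I,
\end{equation}
with a smooth pressure $\pi$ that is periodic in $y$.

\begin{lemma}\label{lem:U}
There are fields $U(t)\in V_\ee$ such that, uniformly in $t$,
\[
\|U\|_{L^\infty}\le C,\qquad\|U-u_0^\ee\|+\|\ee\nabla U-(\nabla_yu_0)^\ee\|\le C\sqrt\ee .
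\]
\end{lemma}
\begin{proof}
The flux form of $u$ is closed, and its pull-back to $\partial\Omega$ is zero. The homotopy formula along the normals therefore gives $u=\Div\Psi$ in a collar of $\partial\Omega$, with $\Psi$ smooth, skew-symmetric and zero on $\partial\Omega$. Let $u^\flat=\Div(\eta_\ee\Psi)$ in the collar and $u^\flat=u$ elsewhere. This field is solenoidal, vanishes near $\partial\Omega$, equals $u$ outside $\Sigma_\ee$, and satisfies $|\nabla^ku^\flat|\le C_k\ee^{-k}$.

The profile $w=\omega^i_M(\bK(M)^{-1}u^\flat)_i$ is Lipschitz and solenoidal in $y$, with mean $u^\flat$. It equals $u_0$ for $x\notin\Sigma_\ee$. Let $\Phi=\Phi[w]$. Then
\[
u^\flat+\Div(\ee\Phi^\ee)=w^\ee+r_\ee,\qquad r_\ee=\ee(\Div_x\Phi)^\ee,
\]
is solenoidal and compactly supported in $\Omega$. Set $U=\cR_\ee(w^\ee+r_\ee)=w^\ee+\cR_\ee r_\ee$. The quantity $|r_\ee|+\ee|\nabla r_\ee|+\ee|(\nabla_xw)^\ee|$ is $O(1)$ in $\Sigma_\ee$ and $O(\ee)$ elsewhere. The estimates follow from the boundedness of $\cR$ on $W^{1,4}(Y)^n$, applied cell by cell.
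\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{The comparison fields.} We take $U$ from Lemma~\ref{lem:U} and $N=h_0^\ee$. Let $D(t)\in H_N^2$ solve $LD=k^\ee$, where $k=h_0+f_1(d)$ on $Y^*$. By \eqref{limd}, $\av k=\Div(\bA\nabla d)-\theta d$. Lemma~\ref{lem:elliptic}, applied to $(d,k)$ and to $(\partial_td,\partial_tk)$, gives
\begin{equation}\label{D}
\|D-d\|+\|\nabla D-\Xi^\ee\|+\|\partial_tD-\partial_td\|\le C\sqrt\ee .
\end{equation}

\emph{The residuals.} We use the notation of Lemma~\ref{lem:rel} and set $r(t)=\sqrt\ee+|\alpha_\ee-\alpha|+|\beta_\ee-\beta|+\|F_\ee(t)-F(t)\|$. The function $g=(f_1(d)\mathbf 1_{Y^*})^\ee-f_1(d_\ee)$ is uniformly bounded, and $|g|\le C|d_\ee-d|$ outside $\Lambda_\ee$. Splitting $\nabla d_\ee=\Xi^\ee+(\nabla d_\ee-\Xi^\ee)$ and using \eqref{D}, we get
\[
\|g\|+\big\||\nabla d_\ee|\,|g|\big\|\le C(\|\delta\|_{H^1}+\sqrt\ee).
\]
The definition of $h_0$, \eqref{D} and Lemma~\ref{lem:U} give $\|R\|\le Cr$. For $v\in V_\ee$, the same estimates and \eqref{strongcell} give
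\[
S(v)=(\Theta^\ee,\ee\nabla v)+((\Div_y\Theta)^\ee,v)+O(r)\|\ee\nabla v\|,
\]
because the terms with $\pi$ and $\nabla P$ vanish. Replacing $v$ by $\eta_\ee v$ in the two products costs $O(\sqrt\ee)\|\ee\nabla v\|$. After an integration by parts their sum becomes $-\ee((\Div_x\Theta)^\ee,\eta_\ee v)$. Hence $|S(v)|\le Cr\|\ee\nabla v\|$.

\emph{The upper bound.} Since $U$ and $N$ are uniformly bounded, the integrand on the right of \eqref{rel} is at most
\begin{multline*}
C\beta_\ee(\|\delta\|_{H^1}+r)\|L\delta\|+C\alpha_\ee(\beta_\ee\|\delta\|_{H^1}+r)\|\ee\nabla v\|\\
\le\tfrac12\big(\beta_\ee\|L\delta\|^2+\alpha_\ee\|\ee\nabla v\|^2\big)+C\beta_\ee\|\delta\|_{H^1}^2+C(\alpha_\ee+\beta_\ee)r^2 .
\end{multline*}
Gr\"onwall's lemma yields
\begin{equation}\label{gronwall}
\beta_\ee\sup_{[s,T]}\|\delta\|^2_{H^1}+\int_s^T\big(\beta_\ee\|L\delta\|^2+\alpha_\ee\|\ee\nabla v\|^2\big)\le C\beta_\ee\|\delta(s)\|_{H^1}^2+C(\alpha_\ee+\beta_\ee)\int_0^Tr^2 .
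\end{equation}
For $s=0$ this is \eqref{rate}, in view of \eqref{D}, Lemma~\ref{lem:U} and $h_\ee-h_0^\ee=L\delta+g$.

\emph{Convergence of the whole family.} We may assume $\alpha\beta>0$. Let $d'$ be the director of any limit in Theorem~\ref{thm:main}. If $\rho_\ee\to0$, then \eqref{rate} gives $d'=d$. If $n=2$, we pass to the limit in \eqref{gronwall} for a.e.\ $s$, using Theorem~\ref{thm:main}(iii) along a further subsequence. We find
\[
\sup_{[s,T]}\|d'-d\|_{L^2(\Omega)}\le C\|d'(s)-d(s)\|_{H^1(\Omega)} .
\]
By Proposition~\ref{prop:identity} the right-hand side vanishes as $s\to0$, so again $d'=d$. For this smooth director, \eqref{darcy} is uniformly elliptic and determines $(u,P)$.

\emph{The lower bound.} The function $z=u_0^\ee-\tilde u_\ee\in H^1(\Omega)^n$ vanishes in the particles and equals $u_0^\ee$ on $\partial\Omega$. The trace inequality $\|z\|^2_{L^2(\partial\Omega)}\le C\|z\|_{L^2(\Omega)}\|z\|_{H^1(\Omega)}$ gives
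\[
\ee\int_0^T\!\!\int_{\partial\Omega}|u_0^\ee|^2\le C(e^u_\ee+\ee^2).
\]
Let $0\le\varphi\le1$ be a smooth cut-off on $\partial\Omega$ around the given point, supported where the Gauss curvature is non-zero. By stationary phase, $\int_{\partial\Omega}a\varphi\,e^{2\pi ik\cdot x/\ee}\to0$ for every smooth $a$ and $k\in\ZZ^n\setminus\{0\}$. Since $u_0$ is continuous, $\int_0^T\!\int_{\partial\Omega}\varphi|u_0^\ee|^2$ converges to $\int_0^T\!\int_{\partial\Omega}\varphi\av{|u_0|^2}$. This limit is positive because $\av{u_0}=u$. Hence $e_\ee^u\ge c\,\ee$.
\end{proof}

\appendix
\section{Smooth solutions of the effective system}

\noindent
Let $G=0$ and let $F$ be smooth on $\RR\times\overline\Omega$. For $d\in W^{2,4}(\Omega)^n$, let $\mathcal D_dg\in L^2_\sigma$ be the solution $u$ of $\bJ(M)u+\nabla P=g$. By Lemma~\ref{lem:J}, $\mathcal D_d$ is symmetric and non-negative on $L^2(\Omega)^n$. Its coefficients lie in the algebra $W^{1,4}(\Omega)$, whose elements are multipliers of $H^1(\Omega)$. By $H^2$-regularity for the conormal problem, $\mathcal D_d$ is bounded on $H^1(\Omega)^n$ and depends smoothly on $d$. In view of \eqref{darcyJ}, the effective system is equivalent to
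\begin{equation}\label{abstract}
\partial_td=\mathcal N_d\,\bar h-\frac\alpha\theta(\mathcal D_dF)\cdot\nabla d,\qquad\mathcal N_dh:=\frac h\theta+\frac{\alpha\beta}{\theta^2}\,\mathcal D_d\big((\nabla d)^Th\big)\cdot\nabla d,
\end{equation}
with the boundary and initial conditions of \eqref{limd}. We call a smooth datum \emph{compatible} if all derivatives $\partial_t^kd(0)$, $k\ge0$, computed recursively from \eqref{abstract}, satisfy the boundary condition. For example, data that are constant near $\partial\Omega$ are compatible.

\begin{prop}\label{prop:smooth}
For every smooth compatible $d_{\rm in}$ with $|d_{\rm in}|\le1$ there is $T_*>0$ such that \eqref{darcy}--\eqref{limd} has a smooth solution on $[0,T_*]\times\overline\Omega$. If $\alpha\beta=0$, then $T_*$ is arbitrary.
\end{prop}
\begin{proof}
We use the following result \cite[Theorems 5.1.1 and 5.2.1]{PS}. Let $X_1\subset X_0$ be densely embedded Banach spaces. Let $(A,B)$ be a smooth map from $(X_0,X_1)_{1-1/p,p}$ to $\mathcal L(X_1,X_0)\times X_0$, such that each $A(z)$ has maximal $L^p$-regularity. Then $z'+A(z)z=B(z)$ is locally well posed in $W^{1,p}(X_0)\cap L^p(X_1)$. Solutions in this class are smooth in time, with values in $X_1$, in the interior of their interval. A smooth dependence on $t$ is included by adding $t$ as an unknown.

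Take $X_0=H^1(\Omega)^n$, $X_1=\{d\in H^3(\Omega)^n:\nu\cdot\bA\nabla d=0\}$ and $p=10$. The interpolation space embeds in $H^{11/4}\subset W^{2,4}$. Let $\mathcal A=1-\Div(\bA\nabla\,\cdot\,)$, an isomorphism from $X_1$ to $X_0$. Equation \eqref{abstract} has the required form with $A(d)=\mathcal N_d\mathcal A$.

The operator $\mathcal N_d$ is symmetric and positive on $L^2$. It is also an isomorphism of $X_0$: its inverse is $z\mapsto\theta z+\alpha u\cdot\nabla d$, where $u\in L^2_\sigma$ solves $\bK(M)^{-1}u+\nabla P=-\beta(\nabla d)^Tz$. Endow $X_0$ with the scalar product given by the form of $\mathcal A$. Then $(A(d)z,z')_{X_0}=\int_\Omega\mathcal N_d\mathcal Az\cdot\mathcal Az'$ on $X_1$. So $A(d)$ is symmetric, positive and onto, and hence self-adjoint. It has maximal $L^p$-regularity by de Simon's theorem \cite{dS}. We obtain a local solution.

To reach $t=0$ smoothly, use Borel's construction to find a smooth function $d^a$ which satisfies the boundary condition and has the derivatives $\partial_t^kd(0)$ at $t=0$. Its residual $\varrho$ in \eqref{abstract} vanishes to infinite order at $t=0$. Extended by $d^a$ to negative times, $d$ solves \eqref{abstract} with the additional smooth source $\varrho\mathbf 1_{\{t<0\}}$. Now $t=0$ is an interior time, so $d\in C^\infty([0,T_*];H^3)\subset C^\infty([0,T_*];C^{1,1/2})$ for some $T_*>0$.

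Suppose that $d$ is smooth in time with values in $C^{k,1/2}$, $k\ge1$. Schauder estimates for \eqref{darcy} show that $u$ and $\nabla P$ are smooth in time with values in $C^{k-1,1/2}$. Then \eqref{limd}, read as an elliptic equation, gives the same for $d$ in $C^{k+1,1/2}$. By induction the solution is smooth.

If $\alpha\beta=0$, the two equations can be solved one after the other. The director then solves a semilinear parabolic system with a given smooth drift. It satisfies $|d|\le1$ by the maximum principle and is therefore global.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi, N.~Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984).
\bibitem{Al91} G.~Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II, \emph{Arch. Rational Mech. Anal.} 113 (1991).
\bibitem{Al92} G.~Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992).
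\bibitem{BM} \v{L}.~Ba\v{n}as, H.~S.~Mahato, Homogenization of evolutionary Stokes--Cahn--Hilliard equations for two-phase porous media flow, \emph{Asymptot. Anal.} 105 (2017).
\bibitem{BCG} L.~Berlyand, D.~Cioranescu, D.~Golovaty, Homogenization of a Ginzburg--Landau model for a nematic liquid crystal with inclusions, \emph{J. Math. Pures Appl.} 84 (2005).
\bibitem{CZ} G.~Canevari, A.~Zarnescu, Design of effective bulk potentials for nematic liquid crystals via colloidal homogenisation, \emph{Math. Models Methods Appl. Sci.} 30 (2020).
\bibitem{CDDGZ} D.~Cioranescu, A.~Damlamian, P.~Donato, G.~Griso, R.~Zaki, The periodic unfolding method in domains with holes, \emph{SIAM J. Math. Anal.} 44 (2012).
\bibitem{CSJP} D.~Cioranescu, J.~Saint Jean Paulin, Homogenization in open sets with holes, \emph{J. Math. Anal. Appl.} 71 (1979).
\bibitem{Da} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
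\bibitem{DSZ} F.~De Anna, A.~Schl\"omerkemper, A.~Zarnescu, Colloidal homogenisation for the hydrodynamics of nematic liquid crystals, arXiv:2403.08520.
\bibitem{dS} L.~de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964).
\bibitem{EL} E.~Emmrich, R.~Lasarzik, Weak-strong uniqueness for the general Ericksen--Leslie system in three dimensions, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).
\bibitem{He} W.~Helfrich, Capillary flow of cholesteric and smectic liquid crystals, \emph{Phys. Rev. Lett.} 23 (1969).
\bibitem{HNO} R.~M.~H\"ofer, \v{S}.~Ne\v{c}asov\'a, F.~Oschmann, Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law, arXiv:2403.12616.
\bibitem{IS} T.~Iwaniec, C.~Sbordone, On the integrability of the Jacobian under minimal hypotheses, \emph{Arch. Rational Mech. Anal.} 119 (1992).
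\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{LL} F.-H.~Lin, C.~Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, \emph{Comm. Pure Appl. Math.} 48 (1995).
\bibitem{LA} R.~Lipton, M.~Avellaneda, Darcy's law for slow viscous flow past a stationary array of bubbles, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 114 (1990).
\bibitem{Lo} A.~Lozinski, Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry, arXiv:2611.21037.
\bibitem{LPW} Y.~Lu, J.~Pan, L.~Wang, Homogenization of the Navier--Stokes--Cahn--Hilliard system in the small-hole regime, arXiv:2607.12734.
\bibitem{Mi} A.~Mikeli\'c, Homogenization of nonstationary Navier--Stokes equations in a domain with a grained boundary, \emph{Ann. Mat. Pura Appl.} 158 (1991).
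\bibitem{OS} F.~Oschmann, J.~Sauer, Homogenization of regularized Oldroyd-type fluids, arXiv:2606.07223.
\bibitem{PW} J.~Pan, L.~Wang, Critical homogenization of the Navier--Stokes--Cahn--Hilliard system in perforated domains, arXiv:2609.25119.
\bibitem{PS} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{SPPK} M.~Schmuck, M.~Pradas, G.~A.~Pavliotis, S.~Kalliadasis, Derivation of effective macroscopic Stokes--Cahn--Hilliard equations for periodic immiscible flows in porous media, arXiv:1210.6391.
\bibitem{Sh} Z.~Shen, Sharp convergence rates for Darcy's law, arXiv:2011.14169.
\bibitem{Ta} L.~Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Springer, 1980.
\end{thebibliography}

\end{document}
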